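\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tp}{^{\top}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\relint}{relint}

\numberwithin{equation}{section}

\begin{document}

\title{Reverse isoperimetric inequalities for lattice Voronoi cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the Voronoi cell of a lattice of covolume $1$ in $\R^n$. We prove that $P$ has a volume-preserving linear image whose intrinsic volumes are all at most those of the unit cube, with strict inequality in degrees $1,\dots,n-1$ unless $P$ is a parallelepiped. This solves the reverse isoperimetric problem for lattice Voronoi cells, for every intrinsic volume and in every dimension.
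\end{abstract}

\maketitle

\section{Introduction}

Among convex bodies of a given volume, the ball has the smallest surface area, the smallest mean width, and more generally the smallest $k$th intrinsic volume $V_k$. These quantities have no upper bound, since a body may be long and thin. To obtain a meaningful question, one first applies the volume-preserving linear map that makes $V_k$ as small as possible. The reverse isoperimetric problem for a class of bodies asks how large this minimum can be, and for which bodies it is largest.

For surface area the answer is known. In 1991, Ball~\cite{Ba1} proved that the cube is extremal among centrally symmetric bodies. For the other intrinsic volumes, the general results hold only up to constants. Work of Figiel and Tomczak-Jaegermann~\cite{FT} and Pisier (see~\cite{Pi}) shows that a symmetric body in $\R^n$ has a position in which its mean width exceeds that of the cube of the same volume by a factor $O(\log n)$. Milman's reverse Brunn--Minkowski inequality~\cite{Mi} controls the volume of a parallel body up to a factor exponential in $n$. Paouris, Pivovarov, and Valettas~\cite{PPV} give an account of these results. To our knowledge, the sharp bound for symmetric bodies in general dimension is not known for any intrinsic volume below the surface area.

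More is known for zonoids, which are limits of sums of segments. Giannopoulos, Milman, and Rudelson~\cite{GMR} proved that the cube is extremal for the mean width in this class, and Hug and Schneider~\cite{HS} obtained sharp reverse inequalities between the mean width and each of the other intrinsic volumes. Both arguments depend on the decomposition into segments.

The Voronoi cells of lattices form a second classical family containing the cube, and from dimension four on they need not be zonoids. The problem of minimizing intrinsic volumes among such tiles has been studied by L\'angi~\cite{La}, Cesaroni and Novaga~\cite{CN}, and Novaga and Song~\cite{NS}. Upper bounds became important with the reverse Minkowski theorem of Regev and Stephens-Davidowitz~\cite{RS2}, whose proof applies general theorems on positions of convex bodies to a Voronoi cell; see also~\cite{Re, LRR}. Together with the slicing theorem of Klartag and Lehec~\cite{KL}, their results show that the Voronoi cell of a stable lattice lies in a ball of radius $O(\sqrt n)$. Its $k$th intrinsic volume is therefore at most $c^k$ times that of the cube, for an absolute constant $c$. An argument of this kind cannot give $c=1$: even the radius $\sqrt n/2$ of the cube itself loses a factor tending to $\sqrt{\pi/2}$ in the mean width.

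In this paper, we solve the reverse isoperimetric problem for lattice Voronoi cells. The cube is extremal for every intrinsic volume, it is the only extremal body up to linear maps, and one position serves for all of the intrinsic volumes at once. The proof integrates a theta function over a skeleton of the Delaunay tiling and deforms the theta function so that the integral increases. At one end of the deformation the integral is an intrinsic volume of the Voronoi cell, and at the other end it is a binomial coefficient. We also prove the same inequalities for zonoids, by a different argument. We do not solve the problem for arbitrary symmetric bodies, where the cube is not always extremal.

\section{Definitions and statement of results} \label{defs}

Let $n \geq 2$, let $B^n$ be the Euclidean unit ball, and let $\kappa_j$ be the volume of $B^j$. For a convex set $F$ of any dimension, $\vol(F)$ denotes its volume in that dimension. The intrinsic volumes of a convex body $K \subset \R^n$ are defined by Steiner's formula
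\[
\vol(K + rB^n) = \sum_{k=0}^n \kappa_{n-k} V_k(K)\, r^{n-k}.
\]
Thus $V_n$ is the volume, $2V_{n-1}$ is the surface area, and $V_1$ is a constant multiple of the mean width. The unit cube has $V_k = \binom nk$. If $K$ is a polytope, then
\begin{equation} \label{angles}
V_k(K) = \sum_{\dim F = k} \vol(F)\, \alpha(F,K),
\end{equation}
where the sum is over faces of $K$, and the external angle $\alpha(F,K)$ is the standard Gaussian measure of the normal cone of $K$ at $F$ within its linear span; see~\cite[Section 4.2]{Sc}.

Let $L \subset \R^n$ be a lattice of covolume $1$, and let $L^*$ be its dual. The Voronoi cell of $L$ is the polytope
\[
P = \{ z \in \R^n : z\cdot v \leq \tfrac12 |v|^2 \text{ for all } v \in L \}.
\]
It has volume $1$, and its translates by $L$ tile $\R^n$ face to face. Let $\F_k$ be the set of $k$-dimensional faces of this tiling. For $F \in \F_k$, we write $F^\parallel$ for the linear subspace parallel to $F$ and $F^\perp$ for its orthogonal complement. The dual Delaunay face $F^*$ is the convex hull of the lattice points nearest to a relative interior point of $F$.

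We use the standard properties of this duality. The polytope $F^*$ has dimension $n-k$ and is parallel to $F^\perp$. Its facets are the $G^*$ with $G \in \F_{k+1}$ and $G \supset F$. It contains $0$ exactly when $F$ is a face of $P$, and in that case it generates the normal cone of $P$ at $F$.

Our principal theorem is as follows.

\begin{thm} \label{mainthm}
Let $P$ be the Voronoi cell of a lattice of covolume $1$ in $\R^n$. There is a matrix $T \in \SL_n(\R)$ such that
\[
V_k(TP) \leq \binom nk \qquad \text{for all } 1 \leq k \leq n-1.
\]
If $P$ is not a parallelepiped, then $T$ may be chosen so that all of these inequalities are strict.
\end{thm}

The inequality for $k=n-1$ alone follows from Ball's theorem, while the case $k=1$ is a sharp reverse Urysohn inequality. Since $T$ does not depend on $k$, we also obtain
\[
\vol(TP + rB^n) \leq \vol([0,1]^n + rB^n) \qquad \text{for all } r \geq 0,
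\]
which is a sharp form of Milman's inequality for the sum of a Voronoi cell and a ball. The theorem applies equally to affine images of Voronoi cells, and hence, by Voronoi's theorem~\cite{Vo}, to all primitive parallelohedra of volume $1$.

In Section~\ref{theta} we introduce the integral and show that it increases along the solutions of a matrix differential equation. In Section~\ref{bounds} we evaluate it at the two ends of a particular solution and deduce Theorem~\ref{mainthm}. That solution is constructed in Section~\ref{details}. Section~\ref{ext} treats sharpness, lattices for which no linear map is needed, and zonoids.

\section{Theta functions and integration} \label{theta}

For symmetric matrices, we write $X \preceq Y$ if $Y-X$ is positive semidefinite. For a positive definite $n\times n$ matrix $Y$, let
\[
\gamma_Y(x) = (2\pi)^{-n/2} (\det Y)^{-1/2} e^{-x\tp Y^{-1} x/2}
\]
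be the Gaussian density with covariance $Y$, and define
\begin{equation} \label{thetadef}
\theta_Y(x) = \sum_{v \in L} \gamma_Y(x+v) = \sum_{w \in L^*} e^{-2\pi^2 w\tp Y w} e^{2\pi i w\cdot x}.
\end{equation}
The two series agree by Poisson summation. The function $\theta_Y$ is positive, even, and periodic. The second series shows that $\theta_Y(0) \geq 1$ and that $\theta_Y(x) < \theta_Y(0)$ for $x \notin L$. If $Y$ depends on a parameter $t$, we have the heat equation
\begin{equation} \label{heat}
\frac{d}{dt}\, \theta_Y(x) = \frac12 \tr\left( Y' \, \nabla^2 \theta_Y(x) \right).
\end{equation}

Put $A(Y) = -\nabla^2\theta_Y(0)/\theta_Y(0)$. Differentiating the two series in~\eqref{thetadef} gives
\begin{equation} \label{Adef}
A(Y) = \frac{4\pi^2}{\theta_Y(0)} \sum_{w \in L^*} w w\tp e^{-2\pi^2 w\tp Y w} = Y^{-1} - H(Y),
\end{equation}
where
\[
H(Y) = \frac{1}{\theta_Y(0)} \sum_{v \in L} Y^{-1} v v\tp Y^{-1} \gamma_Y(v).
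\]
In particular, $0 \preceq A(Y) \preceq Y^{-1}$.

We first need a lower bound for the Hessian of $\theta_Y$. For each coset $a \in L/2L$, let
\[
\psi_a(x) = \gamma_Y(0) \sum_{v \in a} e^{-(x+v)\tp Y^{-1} (x+v)/4}.
\]
As $(v,v')$ runs over $L \times L$, the pair $(v+v', v-v')$ runs once over the pairs of lattice vectors that are congruent modulo $2L$. The parallelogram law therefore gives the classical addition formula
\begin{equation} \label{addition}
\theta_Y(x)\,\theta_Y(y) = \sum_{a} \psi_a(x+y)\,\psi_a(x-y).
\end{equation}
Take the Hessian of~\eqref{addition} in $x$, subtract its Hessian in $y$, and set $y=0$. The terms containing second derivatives of $\psi_a$ cancel, leaving
\begin{equation} \label{squares}
\nabla^2 \theta_Y(x) + \theta_Y(x) A(Y) = \frac{4}{\theta_Y(0)} \sum_a \nabla\psi_a(x) \nabla\psi_a(x)\tp.
\end{equation}
The positivity of the left side is a consequence of an inequality of Regev and Stephens-Davidowitz~\cite{RS1}, which they derived from the same addition formula. The explicit right side will be used for the case of equality.

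Fix $1 \leq k \leq n-1$. For $F \in \F_k$, let $U$ be an $n \times k$ matrix whose columns form an orthonormal basis of $F^\parallel$. For a positive definite matrix $C$, set
\[
d_F(C) = \det(U\tp C U), \qquad R_F = C U (U\tp C U)^{-1} U\tp C.
\]
Neither depends on the choice of $U$, and $R_F \succeq 0$. We have $\vol(C^{1/2}F) = d_F(C)^{1/2} \vol(F)$. The map $C^{-1/2}$ carries $F^\perp$ onto $(C^{1/2}F)^\perp$, and by Jacobi's identity for complementary minors it multiplies $(n-k)$-dimensional volume on $F^\perp$ by
\begin{equation} \label{jacobian}
\left( d_F(C)/\det C \right)^{1/2}.
\end{equation}

The integral that we study is
\begin{align}
J_k(Y,C) &= \sum_{F \in \F_k/L} \vol(F)\, d_F(C) \int_{F^*} \theta_Y \label{J1}\\
&= \sum_{F \in \F_k} \vol(F)\, d_F(C) \int_{F^*} \gamma_Y. \label{J2}
\end{align}
The first sum is over the finitely many faces modulo translation, and integration is with respect to $(n-k)$-dimensional volume.

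The weights in this sum allow integration by parts without boundary terms. More precisely, we claim that every smooth $L$-periodic function $f$ satisfies
\begin{equation} \label{balance}
\sum_{F \in \F_k/L} \vol(F)\, d_F(C) \int_{F^*} \tr\left( (C - R_F) \nabla^2 f \right) = 0.
\end{equation}

Suppose first that $C=I$. Then $I-R_F$ is the orthogonal projection onto $F^\perp$, so the integrand is the Laplacian of the restriction of $f$ to $F^*$. By the divergence theorem, the left side of~\eqref{balance} equals
\begin{equation} \label{boundary}
\sum_{G \in \F_{k+1}/L} \int_{G^*} \nabla f \cdot \Big( \sum_{F \in \F_k,\ F \subset G} \vol(F)\, \nu_{F,G} \Big),
\end{equation}
where $\nu_{F,G} \in F^\perp$ is the outer unit normal of $F^*$ at its facet $G^*$. This vector spans the line $F^\perp \cap G^\parallel$, so it is also a unit normal of $G$ at its facet $F$.

To find its sign, take $z \in \relint G$ and $z_0 \in F$, a vertex $v$ of $G^*$, and a vertex $v'$ of $F^*$ that is not in $G^*$. Since $|z-v| < |z-v'|$ and $|z_0-v| = |z_0-v'|$, we have
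\[
(z-z_0)\cdot(v-v') > 0.
\]
Hence $\nu_{F,G}$ is the inner normal of $G$ at $F$. The inner unit normals of a polytope, weighted by the volumes of the facets, sum to zero. Thus~\eqref{boundary} vanishes.

For general $C$, replace each $F$ by $C^{1/2}F$, each $F^*$ by $C^{-1/2}F^*$, and $f(x)$ by $f(C^{1/2}x)$. Inner products between vectors from the two families are unchanged, so the same argument applies. The orthogonal projection onto $(C^{1/2}F)^\perp$ is $C^{-1/2}(C-R_F)C^{-1/2}$. Changing variables back by means of~\eqref{jacobian} gives~\eqref{balance}, multiplied by $(\det C)^{-1/2}$. This proves the claim.

Now suppose that $Y(t)$ and $C(t)$ are positive definite and satisfy
\begin{equation} \label{ode}
Y' = C, \qquad C' = \tfrac12\, C A(Y) C.
\end{equation}
Then
\[
\frac{d}{dt}\, d_F(C) = d_F(C) \tr\left( (U\tp C U)^{-1} U\tp C' U \right) = \tfrac12\, d_F(C) \tr\left( R_F A(Y) \right).
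\]
By~\eqref{heat}, the derivative of $\theta_Y$ is $\frac12 \tr(C\, \nabla^2\theta_Y)$. Inside the sum~\eqref{J1}, we may replace this by $\frac12 \tr(R_F \nabla^2\theta_Y)$, using~\eqref{balance}. The two contributions combine to give the matrix in~\eqref{squares}, and so
\begin{equation} \label{mono}
\frac{d}{dt} J_k(Y,C) = \frac{2}{\theta_Y(0)} \sum_{F \in \F_k/L} \vol(F)\, d_F(C) \int_{F^*} \sum_a \nabla\psi_a\tp R_F \nabla\psi_a \ \geq\ 0.
\end{equation}

Formula~\eqref{mono} is related to the monotonicity formula of Huisken~\cite{Hu}, and to Hamilton's use of a Hessian bound for the heat kernel to extend that formula to manifolds~\cite{Ha}. Here the metric in which heat diffuses is allowed to change with time, so as to absorb the matrix $A(Y)$ exactly. Note that the system~\eqref{ode} does not involve $k$.

\section{Bounding the intrinsic volumes} \label{bounds}

We show in the next section that~\eqref{ode} has a positive definite solution on $0<t<\infty$ such that
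\begin{align}
C &\to I, & t^{-1} Y &\to I & &\text{as } t \to \infty, \label{atinf}\\
t^{-1} C &\to 2Y_0, & t^{-2} Y &\to Y_0 & &\text{as } t \to 0, \label{atzero}
\end{align}
where $Y_0$ is positive definite with $\det Y_0 = (\pi/2)^n$. We assume this for now and prove Theorem~\ref{mainthm} with
\[
T = (2/\pi)^{1/2}\, Y_0^{1/2} \in \SL_n(\R).
\]

Consider first the limit $t \to \infty$. By~\eqref{thetadef} and~\eqref{atinf}, we have $\theta_Y \to 1$ uniformly and $d_F(C) \to 1$. Therefore
\begin{equation} \label{liminf}
\lim_{t\to\infty} J_k(Y,C) = \sum_{F \in \F_k/L} \vol(F) \vol(F^*).
\end{equation}
We evaluate this sum using the mixed complex of the two tilings~\cite{Ed}. The convex function $\varphi(z) = \max_{v \in L} (z\cdot v - \frac12|v|^2)$ has subdifferential $\partial\varphi(z) = F^*$ for $z \in \relint F$. For $s>0$ and $y \in \R^n$, the function $\varphi(z) + \frac s2 |z|^2 - y\cdot z$ has a unique minimizer, so there is a unique $z$ with $y \in sz + \partial\varphi(z)$. It follows that the sets $s \relint F + F^*$, with $F$ running over faces of all dimensions, partition $\R^n$. Translating $F$ by $v \in L$ translates the corresponding set by $(1+s)v$. Comparing volumes gives
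\[
(1+s)^n = \sum_{j=0}^n s^j \sum_{F \in \F_j/L} \vol(F)\vol(F^*).
\]
The limit in~\eqref{liminf} is thus $\binom nk$.

Next, let $t \to 0$ and use~\eqref{J2}. If $F$ is not a face of $P$, then $F^*$ avoids a fixed neighborhood of $0$. By~\eqref{atzero}, all such faces together contribute $O(t^{-n} e^{-c/t^2})$ for some $c>0$. If $F$ is a face of $P$, then $t^{-1}F^*$ increases to the normal cone $N_F$ of $P$ at $F$, and dominated convergence gives
\[
t^k \int_{F^*} \gamma_Y = \int_{t^{-1}F^*} \gamma_{t^{-2}Y} \ \longrightarrow\ \int_{N_F} \gamma_{Y_0}.
\]
The cone $Y_0^{-1/2} N_F$ is the normal cone of $TP$ at $TF$. By~\eqref{jacobian},
\[
\int_{N_F} \gamma_{Y_0} = (2\pi)^{-k/2}\, d_F(Y_0)^{-1/2}\, \alpha(TF,TP).
\]
Since $t^{-k} d_F(C) \to 2^k d_F(Y_0)$, the term of~\eqref{J2} indexed by $F$ tends to
\[
(2/\pi)^{k/2}\, d_F(Y_0)^{1/2} \vol(F)\, \alpha(TF,TP) = \vol(TF)\, \alpha(TF,TP).
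\]
By~\eqref{angles}, we conclude that $J_k(Y,C) \to V_k(TP)$ as $t \to 0$. Together with~\eqref{mono}, the two limits give
\[
V_k(TP) \leq \binom nk \qquad (1 \leq k \leq n-1).
\]

Finally, suppose that equality holds for some $k$. We must show that $P$ is a parallelepiped. Fix any $t>0$; the right side of~\eqref{mono} vanishes there. Let $F$ be a $k$-dimensional face of $P$, and put
\[
E = F^\perp, \qquad E' = C F^\parallel.
\]
These subspaces are orthogonal complements for the inner product $\langle x,y\rangle = x\tp C^{-1} y$. The vanishing of~\eqref{mono} gives $U\tp C\, \nabla\psi_a = 0$ on $F^*$ for every $a$. Since $F^*$ has nonempty interior in $E$ and $\psi_a$ is real analytic, the directional derivative $\partial_u \psi_a$ vanishes on all of $E$ for each $u \in E'$.

Rewrite~\eqref{addition} as
\[
\theta_Y(x+y)\,\theta_Y(x-y) = \sum_a \psi_a(2x)\,\psi_a(2y),
\]
and differentiate with respect to $x$ in a direction $u \in E'$, at a point $x \in E$. With $\ell = \log\theta_Y$, we obtain $\partial_u\ell(x+y) + \partial_u\ell(x-y) = 0$ for all $y \in \R^n$. As $\partial_u\ell$ is odd, this says that $\partial_u \ell(y+x) = \partial_u \ell(y-x)$, so $\partial_u\ell$ is invariant under translation by $E$. Integrating in the direction $u$ gives
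\[
\theta_Y(e+u)\,\theta_Y(0) = \theta_Y(e)\,\theta_Y(u) \qquad (e \in E,\ u \in E').
\]
The function $\theta_Y$ attains its maximum exactly on $L$, so $e+u \in L$ forces $e \in L$ and $u \in L$. Hence $L = (L\cap E) \oplus (L \cap E')$.

A theorem of Eichler and Kneser~\cite{Kn} states that a lattice in a Euclidean space is, in exactly one way up to order, an orthogonal direct sum of orthogonally indecomposable sublattices. Let $L_1,\dots,L_r$ be these summands of $L$ for $\langle\cdot,\cdot\rangle$. By uniqueness, $F^\perp$ is spanned by some of the $L_i$, for every $k$-dimensional face $F$ of $P$.

Let $D$ be an edge of $P$. Each facet of $P$ containing $D$ contains a $k$-dimensional face containing $D$, so $D^\perp$ is the sum of the spaces $F^\perp$ over the $k$-dimensional faces $F \supset D$ of $P$. Thus the hyperplane $D^\perp$ is spanned by all of the $L_i$ but one, and the omitted summand is $\Z b_i$ for some vector $b_i$. It follows that $D$ is parallel to $C^{-1}b_i$.

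The vectors $C^{-1}b_i$ arising in this way are linearly independent. They also span $\R^n$, since the edges of $P$ do. In this basis, the tangent cone of $P$ at each vertex is a translated orthant. As $P$ is the intersection of these cones, it is a parallelepiped. This proves Theorem~\ref{mainthm}, subject to the construction that follows.

\section{Constructing the deformation} \label{details}

It remains to find a solution of~\eqref{ode} satisfying~\eqref{atinf} and~\eqref{atzero}. In terms of $M = C^{-1}$, the system becomes
\begin{equation} \label{ode2}
Y' = M^{-1}, \qquad M' = -\tfrac12 A(Y).
\end{equation}
Along any solution, $(\log\det C)' = \frac12\tr(CA(Y))$. By~\eqref{heat}, this is the negative of $(\log\theta_Y(0))'$. Hence
\begin{equation} \label{conserved}
\theta_Y(0) \det C \quad \text{is constant.}
\end{equation}

We begin on a finite interval. For an integer $m \geq 2$, let $\mathcal K$ be the set of continuous functions $M$ from $[0,m]$ to the symmetric matrices such that $I \preceq M(t) \preceq (1+m^2) I$. This set is closed and convex in the uniform norm. For $M \in \mathcal K$, define
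\[
Y_M(t) = \frac1m I + \int_0^t M(s)^{-1}\,ds, \qquad (\Phi M)(t) = I + \frac12 \int_t^m A(Y_M(s))\,ds.
\]
Since $0 \preceq A(Y_M) \preceq Y_M^{-1} \preceq mI$, the map $\Phi$ sends $\mathcal K$ continuously into a uniformly Lipschitz subset of $\mathcal K$, which is relatively compact. By Schauder's theorem, $\Phi$ has a fixed point. This gives a solution $(Y_m, C_m)$ of~\eqref{ode} on $[0,m]$ with $Y_m(0) = \frac1m I$ and $C_m(m) = I$. The matrix $C_m(t)$ is nondecreasing in $t$, and $C_m \preceq I$.

To pass to a limit, we need a lower bound for $C_m$. Below, $c_1, c_2, \dots$ are positive constants depending only on $L$. By~\eqref{conserved},
\[
\det C_m(t) = \frac{\theta_{Y_m(m)}(0)}{\theta_{Y_m(t)}(0)} \geq \frac{1}{\theta_{Y_m(t)}(0)}.
\]
For $t \leq 1$ we have $Y_m \preceq 2I$, so $\theta_{Y_m}(0) \leq \gamma_{Y_m}(0) \sum_{v \in L} e^{-|v|^2/4}$. Writing $\delta = (\det Y_m)^{1/(2n)}$, we deduce that $(\det C_m)^{1/n} \geq c_1 \delta$ on $[0,1]$. The inequality of arithmetic and geometric means then gives
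\[
\delta' = \frac{\delta}{2n} \tr(Y_m^{-1} C_m) \geq \frac{\delta}{2} \cdot \frac{(\det C_m)^{1/n}}{\delta^2} \geq \frac{c_1}{2}.
\]
Thus $\delta \geq c_1 t/2$ and $\det C_m \geq c_2 t^n$ on $[0,1]$. The eigenvalues of $C_m$ are at most $1$, and $C_m$ is nondecreasing, so
\begin{equation} \label{apriori}
c_2 \min(t,1)^n\, I \preceq C_m(t) \preceq I \qquad (0 \leq t \leq m).
\end{equation}

It follows that on each compact subinterval of $(0,\infty)$, the matrices $Y_m$ and $C_m$ remain in a fixed compact set of positive definite matrices, and their derivatives are uniformly bounded. For $2 \leq t \leq m$, we also have $Y_m \succeq c_2(t-1)I$, so the first expression in~\eqref{Adef} gives $\|A(Y_m(t))\| \leq c_3 e^{-c_4 t}$. By the Arzel\`a--Ascoli theorem and dominated convergence, a subsequence converges locally uniformly on $(0,\infty)$ to a positive definite pair $(Y,C)$ with
\[
Y(t) = \int_0^t C(s)\,ds, \qquad C(t)^{-1} = I + \frac12\int_t^\infty A(Y(s))\,ds.
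\]
This pair solves~\eqref{ode} and satisfies~\eqref{atinf}. Letting $t \to \infty$ in~\eqref{conserved}, and using that $C$ is nondecreasing, we also find that
\begin{equation} \label{facts}
\theta_Y(0)\det C = 1, \qquad Y \preceq tC \preceq tI.
\end{equation}

We now examine the solution as $t \to 0$. Since $v\tp Y^{-1} v \geq |v|^2/t$ and $xe^{-x/2} \leq 4e^{-x/4}$ for $x \geq 0$, the matrix $H = H(Y)$ in~\eqref{Adef} satisfies
\[
0 \leq \tr(HY) \leq \sum_{v \neq 0} (v\tp Y^{-1} v)\, e^{-v\tp Y^{-1} v/2} \leq 4 \sum_{v \neq 0} e^{-|v|^2/(4t)} = O(t^3).
\]
Let $X = C^{-1}Y$. This matrix is similar to $Y^{1/2}C^{-1}Y^{1/2}$, and by~\eqref{facts} its eigenvalues $x_1,\dots,x_n$ lie in $(0,t]$. From~\eqref{Adef} and~\eqref{ode2},
\[
X' = I - \tfrac12 A(Y) Y = \tfrac12 (I + HY).
\]
Moreover, $\tr(XHY)$ is the trace of the product of the positive semidefinite matrices $Y^{1/2}C^{-1}Y^{1/2}$ and $Y^{1/2}HY^{1/2}$, so it lies between $0$ and $t \tr(HY)$. Therefore
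\[
(\tr X)' = \frac n2 + O(t^3), \qquad (\tr X^2)' = \tr X + O(t^4).
\]
Both traces tend to $0$ with $t$. Integrating gives $\tr X = nt/2 + O(t^4)$ and $\tr X^2 = nt^2/4 + O(t^5)$, and hence
\[
\sum_{i=1}^n \left( x_i - \frac t2 \right)^2 = O(t^5).
\]

In particular, $1/x_i = 2/t + O(1)$. The numbers $1/x_i$ are the eigenvalues of $Y^{-1}C$, so for every vector $u \neq 0$ we have
\begin{equation} \label{ratio}
\frac{u\tp C u}{u\tp Y u} = \frac 2t + O(1).
\end{equation}
Thus $\log(t^{-2}\, u\tp Y u)$ has a bounded derivative near $t=0$, and it tends to a finite limit. By polarization, $t^{-2}Y$ tends to a positive definite matrix $Y_0$, and~\eqref{ratio} then shows that $t^{-1}C \to 2Y_0$. This is~\eqref{atzero}.

Finally, $\theta_Y(0)/\gamma_Y(0) \to 1$ as $t \to 0$, so the first relation in~\eqref{facts} gives
\[
(2\pi)^{-n/2} (\det Y_0)^{-1/2} \cdot 2^n \det Y_0 = 1.
\]
Hence $\det Y_0 = (\pi/2)^n$, and the proof of Theorem~\ref{mainthm} is complete.

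\section{Extensions of Theorem \texorpdfstring{\ref{mainthm}}{1}} \label{ext}

We first check that the constants in Theorem~\ref{mainthm} cannot be lowered. For vectors $b_1,\dots,b_m$ and a set $S$ of indices, let $|b_S|$ be the $|S|$-dimensional volume of the parallelepiped spanned by the $b_i$ with $i \in S$. The zonotope $Z = \sum_i [0,b_i]$ satisfies
\begin{equation} \label{zonotope}
V_k(Z) = \sum_{|S|=k} |b_S|;
\end{equation}
see~\cite[Section 5.3]{Sc}. If $m=n$ and $Z$ has volume $1$, then $\prod_{|S|=k} |b_S| \geq 1$ by Sz\'asz's extension of Hadamard's inequality. By the inequality of the means, every parallelepiped of volume $1$ has $V_k \geq \binom nk$. Consequently, for each $1 \leq k \leq n-1$,
\[
\max_P\ \min_{T \in \SL_n(\R)} V_k(TP) = \binom nk,
\]
where $P$ runs over lattice Voronoi cells of volume $1$, and the maximum is attained exactly at the parallelepipeds.

The theorem does not extend to all symmetric convex bodies. By~\eqref{angles}, the regular octahedron $K$ of volume $1$ in $\R^3$ has
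\[
V_1(K) = \frac6\pi \left( \frac{3}{\sqrt2} \right)^{1/3} \arccos\frac13 = 3.02\ldots > 3.
\]
No other position does better. Indeed, we may take $T$ positive definite, and $V_1(TK)$ is a convex function of $T$. Averaging the conjugates of $T$ under the symmetries of $K$ gives $V_1(TK) \geq \frac13 (\tr T)\, V_1(K) \geq V_1(K)$.

A long rectangle shows that the map $T$ cannot be omitted from Theorem~\ref{mainthm} in general. For many familiar lattices, however, it can. Suppose that every shell of $L$ is a spherical $2$-design, meaning that $\sum_{v \in L,\, |v|=r} vv\tp$ is a scalar matrix for every $r>0$. This holds whenever the automorphism group of $L$ acts irreducibly on $\R^n$, as it does for the irreducible root lattices, their duals, and the Leech lattice. By~\eqref{Adef}, the matrix $A(Y)$ is then scalar whenever $Y$ is scalar. We may therefore apply Schauder's theorem to the scalar-valued functions in $\mathcal K$. The resulting matrix $Y_0$ is scalar, so $T=I$, and we have proved the following.

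\begin{thm}
Let $L \subset \R^n$ be a lattice of covolume $1$ whose shells are spherical $2$-designs. Then its Voronoi cell $P$ satisfies $V_k(P) \leq \binom nk$ for $1 \leq k \leq n-1$, and each inequality is strict unless $P$ is a parallelepiped.
\end{thm}

We turn next to zonoids. Ball~\cite{Ba2} showed that a convex body of volume $1$ has a position in which all of its projections onto hyperplanes have volume at least $1$. We need this for projections of all dimensions at once. As in his proof, the main tool is the geometric Brascamp--Lieb inequality~\cite[Proposition 2.8]{BCCT}. Write $\Pi_E$ for the orthogonal projection onto a subspace $E$. If $\sum_j \lambda_j \Pi_{E_j} = I$ with all $\lambda_j > 0$, that inequality implies that
\begin{equation} \label{BL}
\vol(K) \leq \prod_j \vol(\Pi_{E_j} K)^{\lambda_j}
\end{equation}
for every convex body $K$.

Let $K$ have volume $1$, and define
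\[
\rho(T) = \min_{1 \leq \dim E \leq n-1} \vol(\Pi_E\, TK)^{1/\dim E}.
\]
This function is continuous on $\SL_n(\R)$. It tends to $0$ at infinity, since the minimal width of $TK$ does. After replacing $K$ by a linear image, we may assume that its maximum is attained at $T=I$. Let $\mathcal E$ be the compact set of subspaces that attain the minimum defining $\rho(I)$.

We claim that $\frac1n I$ lies in the convex hull of the matrices $\Pi_E/\dim E$ with $E \in \mathcal E$. If not, there is a symmetric matrix $W$ of trace zero with $\tr(W\Pi_E) > 0$ for all $E \in \mathcal E$. For every subspace $E$, we have
\[
\frac{\vol(\Pi_{e^{-sW}E}\, e^{sW}K)}{\vol(\Pi_E K)} = d_E(e^{-2sW})^{-1/2} = 1 + s\tr(W\Pi_E) + O(s^2),
\]
uniformly in $E$. For small $s>0$, the projections indexed by a neighborhood of $\mathcal E$ therefore grow. By compactness, the normalized volumes of the others stay above $\rho(I)$. This gives $\rho(e^{sW}) > \rho(I)$, a contradiction.

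Thus $\sum_j \lambda_j \Pi_{E_j} = I$ for some $E_j \in \mathcal E$ and $\lambda_j>0$. Taking traces gives $\sum_j \lambda_j \dim E_j = n$, so~\eqref{BL} yields $1 \leq \rho(I)^n$. In this position, every projection of $K$ has volume at least $1$.

Now let $Z = \sum_i [0,b_i]$ be a zonotope with nonempty interior. For each set $S$ of $k$ indices with $|b_S| \neq 0$, let $E_S$ be the orthogonal complement of the corresponding vectors. Applying~\eqref{zonotope} to $\Pi_{E_S}Z$ and to $Z$ gives
\[
\sum_{S} |b_S| \vol(\Pi_{E_S} Z) = \sum_{S}\ \sum_{S' \supset S,\ |S'|=n} |b_{S'}| = \binom nk \vol(Z).
\]
Hence
\[
V_k(Z) \min_{\dim E = n-k} \vol(\Pi_E Z) \leq \binom nk \vol(Z),
\]
and by continuity the same holds for all zonoids with nonempty interior. Applying this in the position found above gives our last theorem, which contains the mean width inequality of~\cite{GMR}.

\begin{thm}
Let $Z \subset \R^n$ be a zonoid of volume $1$. There is a matrix $T \in \SL_n(\R)$ such that $V_k(TZ) \leq \binom nk$ for all $1 \leq k \leq n-1$.
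\end{thm}

Voronoi's conjecture asserts that every convex polytope which tiles space by translations is an affine image of a lattice Voronoi cell. It would extend Theorem~\ref{mainthm} to all such polytopes. Our proof of~\eqref{balance} uses the orthogonality of $F$ and $F^*$, and we do not know how to obtain this extension without the conjecture.

\end{document}
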